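\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\leg}[1]{\left(\frac{#1}{\p}\right)}

\begin{document}

\title[Diagonal quartic surfaces containing a line]{Rational points on diagonal quartic surfaces containing a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{diagonal quartic surface, elliptic surface, root number, rational points}
\subjclass[2020]{Primary: 11G35, Secondary: 11D25, 11G05, 14G05}

\begin{abstract}
It is conjectured that every rational number $h\neq0$ has the form $(x^4-y^4)/(z^4-w^4)$. We prove that for every number field $K$ and every $h\in K^{*}$ the surface
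\[ x^4-y^4=h(z^4-w^4) \]
contains infinitely many elliptic curves over $K$ with root number $-1$. Consequently the conjecture, and the Zariski density of rational points on every diagonal quartic surface with a rational line, follow from the finiteness of Tate--Shafarevich groups alone. We also prove the density unconditionally, for all $h$, over any field of characteristic zero in which one of $-1,-2,3,-3,-5,7$ is a square.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Logan, McKinnon and van Luijk~\cite{LML} proved that the rational points are dense on a surface
\begin{equation}\label{diag}
ax^4+by^4+cz^4+dw^4=0,\qquad a,b,c,d\in\Q^{*},
\end{equation}
with $abcd$ a square, provided that there is one rational point outside the coordinate planes and the $48$ lines. They suggested that the restriction on the point may be unnecessary. The first test of this is a surface on which a whole line is rational. Up to permutation of the coordinates, the lines on (\ref{diag}) are given by $x=\alpha y$, $z=\beta w$, with $\alpha^4=-b/a$ and $\beta^4=-d/c$. A diagonal quartic surface over a field $K$ therefore contains a line defined over $K$ precisely when it can be scaled to
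\begin{equation}\label{Vh}
V_h:\; x^4-y^4=h(z^4-w^4),\qquad h\in K^{*}.
\end{equation}

In the form $A^4+hB^4=C^4+hD^4$ this equation has been studied since G\'erardin. The problem is to decide whether it has a non-trivial solution for \emph{every} $h$. Choudhry~\cite{Ch1} showed how to derive further solutions from a known one. In~\cite{Ch2} he gave solutions when $h$ is a value of certain polynomials of degree $2$, $3$ or $4$, and recorded that solutions are known for all positive integers $h<1000$, the last case being due to Bremner. Tomita~\cite{To} has carried the tables much further, and conjectures that a solution always exists. The constructions of Bremner, Choudhry and Ulas~\cite{BCU} give many surfaces (\ref{diag}) with infinitely many rational points. In these, as in the polynomial families, the coefficients are adapted to a point chosen in advance. Here the coefficients are prescribed.

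The known general theorems miss $V_h$. Harris and Tschinkel~\cite{HT} obtain density on a smooth quartic surface from a rational line that meets fewer than six other lines, but each line on (\ref{diag}) meets fourteen. The argument of Kuwata and Wang~\cite{KW} for quartics $f(x,y)=g(z,w)$ breaks down when both binary forms have $j$-invariant $1728$, which is our situation. Swinnerton-Dyer~\cite{SD} assumes both Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups, and his conditions on the coefficients exclude (\ref{Vh}).

One may instead look for elliptic curves $E$ on $V_h$ with root number $W(E)=-1$. The parity conjecture, $W(E)=(-1)^{\operatorname{rank}E(K)}$, then gives positive rank. T.~and V.~Dokchitser~\cite{DD2} proved that this conjecture follows from the finiteness of Tate--Shafarevich groups. Root numbers in families have been analysed by Helfgott~\cite{He} and Desjardins~\cite{De}. For a family with multiplicative fibres their results depend on Chowla's conjecture for the binary form that defines those fibres. For the two natural families on $V_h$ this form is divisible by $h^2m^8-n^8$, and the conjecture is far out of reach.

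Our main observation is that the factor $h^2m^8-n^8$ is the same in the two families, while their fibres at $mn=0$ are of different types. The inaccessible sign thus cancels in the product of the two root numbers, and what remains can be made to change. In this way we prove, with no hypothesis, that \emph{every surface $V_h$ over every number field contains infinitely many elliptic curves with root number $-1$} (Theorem~\ref{main}). The parity conjecture therefore implies that $V_h(K)$ is Zariski dense for all $K$ and all $h$ (Corollary~\ref{corK}). Over $\Q$ it is enough that one primary part of the Tate--Shafarevich group of one of these curves be finite (Corollary~\ref{corQ}).

We have not been able to remove this last hypothesis over $\Q$, so the conjecture itself remains open. We do remove it when the ground field contains a square root of one of $-1,-2,3,-3,-5,7$ (Theorem~\ref{quad}). The case $-1$ rests on an identity of Fermat. The other five, which include the real fields $\Q(\sqrt3)$ and $\Q(\sqrt7)$, appear to be new.

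The plan is as follows. Section~\ref{sec2} describes the two families, and Section~\ref{sec3} computes the product of their root numbers. Section~\ref{sec4} contains a sieve lemma, which is used in Section~\ref{sec5} to show that the product changes sign. Section~\ref{sec6} is independent of Sections~\ref{sec3}--\ref{sec5} and gives the identities over quadratic fields. The last section indicates what is left open.

\section{Two families of elliptic curves}\label{sec2}

In this section $K$ is any field of characteristic zero. The substitution $(x,y,z,w)=(P+Q,P-Q,R+U,R-U)$ turns (\ref{Vh}) into
\begin{equation}\label{PQ}
PQ(P^2+Q^2)=hRU(R^2+U^2).
\end{equation}
Let $s\in K$, put
\[ u=hs^4, \]
and suppose that $u\neq0,\pm1$.

First, intersect (\ref{PQ}) with the plane $R=sP$. The intersection consists of the line $P=R=0$ and a cubic. With $P=1$ and $U=sT$, the cubic is the smooth curve
\[ Q^3+Q=u(T^3+T), \]
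which contains the point $(0,0)$. Setting $Q=\mu T$ gives $T^2=(u-\mu)/(\mu^3-u)$. The functions
\[ X=\frac{u(u\mu-1)}{u-\mu},\qquad Y=\frac{u(u^2-1)}{(u-\mu)T} \]
then identify the cubic with
\begin{equation}\label{Au}
A_u:\; Y^2=X^3-3u^2X-u^2(u^2+1),
\end{equation}
for which $c_4=144u^2$ and $\Delta=-432u^4(u^2-1)^2$.

Second, $V_h$ carries the classical pencil of quartic curves
\begin{equation}\label{pencil}
x^2-y^2=t(z^2-w^2),\qquad t(x^2+y^2)=h(z^2+w^2).
\end{equation}
Take $t=hs^2$ and $(z,w)=(sz',sw')$. The curve becomes
\[ x^2-y^2=u(z'^2-w'^2),\qquad x^2+y^2=z'^2+w'^2, \]
and contains the point $(1,1,1,1)$. A smooth intersection of two quadrics with matrices $M_1,M_2$ has the same Jacobian as the curve $\eta^2=\det(M_1+\lambda M_2)$. Here that curve is $\eta^2=(\lambda^2-1)(\lambda^2-u^2)$. Our curve is therefore isomorphic over $K$ to
\begin{equation}\label{Bu}
B_u:\; Y^2=X\bigl(X+(u+1)^2\bigr)\bigl(X+(u-1)^2\bigr),
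\end{equation}
for which $\Delta=256u^2(u^2-1)^4$.

Thus $V_h$ contains a copy of $A_u$ and a copy of $B_u$, and distinct values of $s^2$ give distinct curves on $V_h$. Scaling $X$ and $Y$ by powers of $u$ shows that, over $K$,
\begin{equation}\label{inv}
A_{1/u}\cong A_u,\qquad B_{1/u}\cong B_u.
\end{equation}

\section{The product of the root numbers}\label{sec3}

From here until the end of Section~\ref{sec5}, $K$ is a number field of degree $d$ with ring of integers $\OO$. After multiplying $h$ by a fourth power we may assume $h\in\OO$. Let $S$ consist of the archimedean places and the primes dividing $6h$.

The root number of an elliptic curve $E/K$ is the product $W(E)=\prod_v W_v(E)$ of its local root numbers. We use the following facts, for which see Rohrlich~\cite[Theorem 2]{Ro} and \cite[Section 1 and Proposition 3.3]{DD2}.
\begin{enumerate}
\item[(i)] $W_v(E)=-1$ if $v$ is archimedean or the reduction is split multiplicative. $W_v(E)=1$ if the reduction is good or non-split multiplicative.
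\item[(ii)] If $\p\nmid6$, the reduction at $\p$ is potentially good, and $v_\p(\Delta)\equiv4\pmod{12}$, then $W_\p(E)=\leg{-3}$.
\item[(iii)] At every finite place $v$, the number $W_v(E)$ is a locally constant function of the Weierstrass coefficients of $E$.
\end{enumerate}

Put
\[ F(m,n)=h^2m^8-n^8=(hm^4-n^4)(hm^4+n^4). \]
Call a pair $(m,n)\in\OO^2$ \emph{admissible} if $mnF(m,n)$ is not divisible by $\p^2$ for any prime $\p\notin S$. In particular this product is then non-zero. Fix an admissible pair, and let $s=m/n$ and $u=hs^4$.

Let $\p\notin S$. If $\p$ divided two of $m$, $n$, $F(m,n)$, it would divide both $m$ and $n$, which is excluded. There are therefore three cases.

\smallskip
\noindent\emph{Case 1: $\p\nmid mnF(m,n)$.} Both curves have good reduction, so $W_\p(A_u)W_\p(B_u)=1$.

\smallskip
\noindent\emph{Case 2: $\p\mid F(m,n)$.} Then $u\equiv\pm1\pmod\p$, and (\ref{Au}), (\ref{Bu}) reduce to
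\[ Y^2=(X+1)^2(X-2),\qquad Y^2=X^2(X+4). \]
The first node is split exactly when $-3$ is a square modulo $\p$. The second is always split. By (i), $W_\p(A_u)=-\leg{-3}$ and $W_\p(B_u)=-1$, so that
\[ W_\p(A_u)W_\p(B_u)=\leg{-3}. \]

\smallskip
\noindent\emph{Case 3: $\p\mid mn$.} Then $v_\p(u)=\pm4$, and by (\ref{inv}) we may suppose $v_\p(u)=4$. For $A_u$ we have $v_\p(c_4)=8$ and $v_\p(\Delta)=16$. The $j$-invariant is thus integral, and (ii) gives $W_\p(A_u)=\leg{-3}$. The curve $B_u$ reduces to $Y^2=X(X+1)^2$, whose node is split exactly when $-1$ is a square modulo $\p$. Hence $W_\p(B_u)=-\leg{-1}$, and
\[ W_\p(A_u)W_\p(B_u)=-\leg{3}. \]

\smallskip
Let $(\,\cdot\,,\cdot\,)_v$ be the Hilbert symbol. If $\p\nmid2$ and $a$ is a unit at $\p$, then $(a,b)_\p=\leg{a}^{v_\p(b)}$. Since the pair is admissible, the three cases combine into
\[ W_\p(A_u)W_\p(B_u)=(-1)^{v_\p(mn)}\,(3,mn)_\p\,(-3,F(m,n))_\p\qquad(\p\notin S). \]
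Multiplying over all places and using the product formula for the Hilbert symbol, we obtain the following.

\begin{prop}\label{product}
Let $(m,n)$ be admissible, let $u=h(m/n)^4$, and let $\nu(mn)$ be the number of primes outside $S$ which divide $mn$. Then
\[ W(A_u)W(B_u)=(-1)^{\nu(mn)}\prod_{v\in S}\varepsilon_v(m,n), \]
where
\[ \varepsilon_v(m,n)=W_v(A_u)W_v(B_u)\,(3,mn)_v\,(-3,F(m,n))_v . \]
\end{prop}

Each root number separately involves the parity of the number of prime factors of $F(m,n)$, by Case 2. Their product does not. We shall not need the values of $\varepsilon_v$ at the finite places of $S$. It suffices that $\varepsilon_v$ is locally constant on the set of $(m,n)\in K_v^2$ with $mnF(m,n)\neq0$, which follows from (iii) and the continuity of the Hilbert symbol.

\section{Squarefree values}\label{sec4}

We need simultaneous squarefree values of binary forms of degree at most four. Over $\Q$ this is contained in the work of Greaves~\cite{Gr}. We give the easy case of his lattice argument in a form valid over $K$.

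Fix $0<\delta\le1$. Let $\mathcal{B}(H)$ be the set of $(m,n)\in\OO^2$ such that
\[ \delta H\le|\sigma m|\le2\delta H,\qquad H\le|\sigma n|\le2H \]
for every complex embedding $\sigma$ of $K$. A pair is called coprime if $m\OO+n\OO=\OO$. Two coprime pairs in $\mathcal{B}(H)$ with the same quotient $m/n$ differ by a unit whose conjugates all have absolute value at most $2$. Each quotient therefore comes from a bounded number of coprime pairs in $\mathcal{B}(H)$.

\begin{lem}\label{sieve}
Let $f_1,\dots,f_r\in\OO[X,Y]$ be binary forms of degree at most $4$, each without repeated factors and without zeros on the sets $\mathcal{B}(H)$. There is a number $N_0$ with the following property. Let $\m\neq0$ be an ideal divisible by every prime of norm at most $N_0$, and let $a,b\in\OO$ with $b$ prime to $\m$. Then for large $H$ there are $\gg H^{2d}$ coprime pairs $(m,n)\in\mathcal{B}(H)$ such that $(m,n)\equiv(a,b)\pmod\m$ and
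\[ \p^2\nmid f_i(m,n)\qquad\text{for all $i$ and all primes }\p\nmid\m. \]
\end{lem}

\begin{proof}
Choose $N_0$ so that each $f_i$ is non-zero and has no repeated factor modulo any prime of norm greater than $N_0$, and so that
\[ \sum_{N\p>N_0}\frac{4r+1}{(N\p)^2}<\frac12 . \]
The number of pairs in $\mathcal{B}(H)$ congruent to $(a,b)$ modulo $\m$ is asymptotic to $cH^{2d}$ for some $c>0$. In the rest of the proof we consider only these pairs. No prime factor of $\m$ divides $n$.

Let $\p\nmid\m$. Call a pair \emph{bad at $\p$} if $\p$ divides both $m$ and $n$, or if $\p^2$ divides some $f_i(m,n)$. If only the second condition holds, then by Hensel's lemma $(m:n)$ is one of at most $4r$ points of $\PP^1(\OO/\p^2)$. So the proportion of bad residue classes modulo $\p^2$ is at most $(4r+1)/(N\p)^2$. It follows that, for fixed $Z$ and large $H$, at least $\frac12cH^{2d}$ pairs are bad at no prime of norm at most $Z$. We estimate how many of these are bad at a larger prime. The implied constants below do not depend on $Z$.

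The number of non-zero elements of $\p$ with all conjugates of absolute value at most $2H$ is $O(H^d/N\p)$. Hence $O(H^{2d}/Z)$ pairs have a common prime factor of norm greater than $Z$. We discard them, and the remaining pairs are coprime.

Suppose two coprime pairs $(m,n)$ and $(m',n')$ give the same point of $\PP^1(\OO/\p^2)$. Then $mn'-m'n\in\p^2$. If their quotients are different, taking norms gives
\[ \max_\sigma\left|\sigma\left(\frac mn-\frac{m'}{n'}\right)\right|\ge\frac{(N\p)^{2/d}}{4H^2}. \]
All the quotients lie in a fixed bounded subset of $K\otimes\R\cong\R^d$. The number of coprime pairs which are bad at $\p$ is therefore $O(1+H^{2d}/(N\p)^2)$.

Finally, $f_i(m,n)$ is non-zero and has norm $O(H^{4d})$. So a coprime pair can be bad at $\p$ only if $N\p=O(H^{2d})$, and there are $O(H^{2d}/\log H)$ such primes. Summing over those with $N\p>Z$, we lose in all
\[ O\left(\frac{H^{2d}}{Z}+\frac{H^{2d}}{\log H}\right) \]
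pairs. This is less than $\frac14cH^{2d}$ if first $Z$ and then $H$ are large.
\end{proof}

\section{Density over number fields}\label{sec5}

We now compare the parameters $s$ and $\pi s$, where $\pi$ is a prime element close to $1$ at the finite places of $S$.

\begin{thm}\label{main}
Let $K$ be a number field and $h\in K^{*}$. There are infinitely many $s\in K$ such that
\[ W(A_{hs^4})\,W(B_{hs^4})=-1. \]
In particular, $V_h$ contains infinitely many elliptic curves over $K$ with root number $-1$.
\end{thm}

\begin{proof}
Take $m_0\in\OO$ with $m_0F(m_0,1)\neq0$. Since the $\varepsilon_v$ are locally constant, there is an ideal $\mathfrak{a}$, whose prime factors are exactly the primes in $S$, such that
\begin{equation}\label{const}
\varepsilon_v(m,n)=\varepsilon_v(m_0,1)\quad\text{for all finite }v\in S
\end{equation}
whenever $(m,n)\equiv(m_0,1)\pmod{\mathfrak{a}}$. Every ray class contains infinitely many primes. We may therefore choose a totally positive $\pi\equiv1\pmod{\mathfrak{a}}$ which generates a prime ideal of norm greater than $9$.

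Choose $0<\delta\le1$ so small that $|\sigma h|(2\delta)^4<1$ and $|\sigma(h\pi^4)|(2\delta)^4<1$ for all $\sigma$. Then the six forms
\[ X,\qquad Y,\qquad hX^4\pm Y^4,\qquad h\pi^4X^4\pm Y^4 \]
have no zeros on $\mathcal{B}(H)$. Moreover, for $(m,n)\in\mathcal{B}(H)$ both $F(m,n)$ and $F(\pi m,n)$ are negative at every real place. Let $N_0$ be the number given by Lemma~\ref{sieve} for these forms, and put
\[ \m=\pi\,\mathfrak{a}\prod_{\q}\q^2, \]
where $\q$ runs over the primes of norm at most $N_0$ not dividing $\pi\mathfrak{a}$. We choose a residue class of pairs modulo $\m$ satisfying the following conditions:
\begin{enumerate}
\item[(a)] $(m,n)\equiv(m_0,1)\pmod{\mathfrak{a}}$;
\item[(b)] $v_\q(m)=1$ and $n\equiv1\pmod{\q^2}$ for each $\q$;
\item[(c)] $m\equiv1$ and $n(h^2-n^8)\not\equiv0\pmod\pi$.
\end{enumerate}
Condition (c) can be met because the residue field has more than $9$ elements. Note that $n$ is prime to $\m$.

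Let $(m,n)$ be any of the pairs supplied by the lemma. We claim that $(m,n)$ and $(\pi m,n)$ are both admissible. Write $G(m,n)=mnF(m,n)$. At each $\q$, both $G(m,n)$ and $G(\pi m,n)$ have valuation $1$, by (b). At $\pi$ their valuations are $0$ and $1$, by (c). A prime $\p\nmid\m$ does not divide $2h\pi$, and $m,n$ are coprime. So $\p$ divides at most one of $m$, $n$, $hm^4-n^4$, $hm^4+n^4$, and by the lemma it does so to the first power only. The same holds with $\pi m$ in place of $m$. This proves the claim.

Both pairs are congruent to $(m_0,1)$ modulo $\mathfrak{a}$, so by (\ref{const}) they have the same $\varepsilon_v$ at the finite places of $S$. For both pairs $\varepsilon_v=1$ at the complex places and $\varepsilon_v=-1$ at the real places, since $F$ is negative there. On the other hand $\pi\nmid mn$, and so $\nu(\pi mn)=\nu(mn)+1$. With $s=m/n$, Proposition~\ref{product} now gives
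\[ W(A_{hs^4})\,W(B_{hs^4})=-W(A_{h(\pi s)^4})\,W(B_{h(\pi s)^4}). \]
Hence one of $s$ and $\pi s$ has the required property. The lemma provides $\gg H^{2d}$ distinct values of $s$, and we let $H\to\infty$.
\end{proof}

\begin{cor}\label{corK}
Let $V$ be a diagonal quartic surface over a number field $K$ which contains a line defined over $K$. If the parity conjecture holds for elliptic curves over $K$, then $V(K)$ is Zariski dense in $V$. In particular this is so if Tate--Shafarevich groups of elliptic curves over number fields are finite.
\end{cor}

\begin{proof}
The surface is isomorphic to some $V_h$. Under the parity conjecture each curve in Theorem~\ref{main} has positive rank, so the closure of $V_h(K)$ contains infinitely many distinct curves. For the last statement we use \cite[Theorem 1.2]{DD2}: the parity conjecture holds for $E/K$ if the $2$-primary and $3$-primary parts of the Tate--Shafarevich group of $E$ over $K(E[2])$ are finite.
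\end{proof}

Over $\Q$ a much weaker hypothesis suffices.

\begin{cor}\label{corQ}
Let $h\in\Q^{*}$. Suppose that, for at least one of the infinitely many elliptic curves $E\subset V_h$ with $W(E)=-1$ and at least one prime $p$, the $p$-primary part of the Tate--Shafarevich group of $E/\Q$ is finite. Then $V_h(\Q)$ is dense in both the Zariski and the real topology. In particular
\[ A^4+hB^4=C^4+hD^4 \]
has infinitely many primitive solutions in positive integers with $A\neq C$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.4]{DD1}, the $p^\infty$-Selmer group of an elliptic curve over $\Q$ with root number $-1$ has odd corank. By hypothesis this corank is the rank of $E(\Q)$, which is therefore positive. The curve $E$ meets the $48$ lines and the four coordinate plane sections, which have genus $3$, in finitely many points. So $V_h$ has a rational point outside all of these. The product of the coefficients of $V_h$ is $h^2$, and the theorem of \cite{LML} quoted in the introduction gives the density.
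\end{proof}

\section{Identities over quadratic fields}\label{sec6}

In this section $K$ is again any field of characteristic zero, and no conjecture is assumed. We first show that one rational curve other than a line is enough.

\begin{lem}\label{curve}
Suppose there is a non-constant map $\PP^1\to V_h$, defined over $K$, whose image is not a line. Then $V_h(K)$ is Zariski dense.
\end{lem}

\begin{proof}
We use three geometric facts about the pencil (\ref{pencil}), from \cite[Section 2]{LML}. Its singular fibres consist of lines. The Jacobian of its generic fibre contains $(\Z/4\Z)^2$ over $\overline{K}(t)$. Finally, if $L$ is the class of a plane section of a smooth fibre, then a point $M$ of that fibre satisfies $8M\sim2L$ only if it lies on a coordinate plane or on one of the $48$ lines.

By the first fact, the given curve is not contained in a fibre. It thus defines a point $M=(x,y,z,w)$ over $K(\tau)$ on the fibre above a non-constant $t\in K(\tau)$. Let $M'=(-x,y,z,w)$. If $O$ is a point of this fibre with $x=0$, then $M+M'\sim2O$ and $4O\sim L$. Hence $4(M'-M)\sim2L-8M$.

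The Jacobian of the fibre has non-constant $j$-invariant. Cox and Parry~\cite{CP} list the possible torsion subgroups of such curves over $\overline{K}(\tau)$, and the only group in the list containing $(\Z/4\Z)^2$ is $(\Z/4\Z)^2$ itself. So if $M'-M$ had finite order, we would have $8M\sim2L$. Our curve would then be a line or a curve of genus $3$, which it is not.

The points $M+j(M'-M)$, $j\in\Z$, are therefore distinct. A curve on $V_h$ contains only finitely many points of this fibre. We thus obtain infinitely many curves on $V_h$, each parametrized over $K$.
\end{proof}

We look for such curves in the following form. Let $c$ be an integer, and suppose that non-zero $P,Q,R,U\in\Q[t]$, with $P/Q$ non-constant, satisfy
\begin{equation}\label{ident}
PQ(P^2+cQ^2)=\lambda\rho^4\,RU(R^2+cU^2),
\end{equation}
where $\lambda,\rho\in\Q(t)$ and $\lambda$ has degree one. Let $\sqrt c\in K$ and $h\in K^{*}$. The equation $\lambda(t)=hs^4$ determines $t\in K(s^4)$, and
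\[ s\longmapsto\bigl(P,\ \sqrt c\,Q,\ s\rho R,\ s\rho\sqrt c\,U\bigr) \]
maps $\PP^1$ to the surface (\ref{PQ}).

The image is not a line. Indeed, replacing $s$ by $is$ shows that it is stable under $(P,Q,R,U)\mapsto(P,Q,iR,iU)$. A line on the surface with this property must join a point of $P=Q=0$ to a point of $R=U=0$, and $P/Q$ is constant on such a line. By Lemma~\ref{curve}, an identity (\ref{ident}) therefore implies that $V_h(K)$ is dense for \emph{every} $h\in K^{*}$. We give five such identities.

\medskip
\noindent\emph{The case $c=-1$.} Fermat's solution of the problem of two right triangles with areas in a given ratio (see \cite[Chapter IV]{Di}) is
\[ (P,Q,R,U)=(2t+1,\ t-1,\ t+2,\ t-1),\qquad\lambda=t,\quad\rho=1. \]

\medskip
\noindent\emph{The case $c=-2$.} We demand that $PQ(P^2+cQ^2)$ be a linear polynomial times an even polynomial, and take $R(t)=P(-t)$, $U(t)=Q(-t)$. Put
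\[ P=(3-t)(t^2+2t-7),\qquad Q=2(t+3)(2t-7). \]
Then
\[ P^2-2Q^2=(t^2-2t-7)(t^4-50t^2+441). \]
So $PQ(P^2-2Q^2)/(2t-7)$ is even, and (\ref{ident}) holds with $\lambda=(7-2t)/(7+2t)$ and $\rho=1$.

\medskip
\noindent\emph{The case $c=7$.} We proceed in the same way. Let $g(t)=9t^4+6t^3+68t^2+90t+275$ and
\[ P=2(t+1)(3t-11)(7t^2+25),\qquad Q=(t-1)g(t). \]
Then
\[ P^2+7Q^2=g(-t)(63t^6+595t^4+413t^2+3025). \]
So $PQ(P^2+7Q^2)/(3t-11)$ is even, and (\ref{ident}) holds with $\lambda=(11-3t)/(11+3t)$ and $\rho=1$.

\medskip
\noindent\emph{The case $c=3$.} Put
\begin{align*}
P&=9(2t^2-1)(9t^2-1), & Q&=(5t^2+1)(12t^2+1),\\
R&=63t^3(2t^2-1), & U&=(5t^2+1)(9t^2-1).
\end{align*}
With $N=1323t^8-927t^6+498t^4-60t^2+3$ we have
\[ P^2+3Q^2=28N,\qquad R^2+3U^2=(12t^2+1)N. \]
So (\ref{ident}) holds with $\lambda=4t$ and $\rho=1/t$.

\medskip
\noindent\emph{The case $c=-5$.} The polynomials
\[ \alpha=4-10t-5t^2,\qquad\beta=4t^2-10t-5,\qquad\gamma=8t^4+50t^3+489t^2+50t+8 \]
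satisfy
\begin{align*}
(10t+1)^2\beta-(t+10)^2\alpha&=405(t-1)^3(t+1),\\
t^2(t+10)^2\beta^3-(10t+1)^2\alpha^3&=(t^2-1)\gamma^2.
\end{align*}
Put
\begin{align*}
P&=(10t+1)\gamma, & Q&=9t(t-1)(t+10)\beta,\\
R&=(t+10)\gamma, & U&=9(t-1)(10t+1)\alpha.
\end{align*}
The two relations give $\beta(P^2-5Q^2)=\alpha(R^2-5U^2)$. So (\ref{ident}) holds with $\lambda=t$ and $\rho=1$.

\medskip
\noindent\emph{The case $c=-3$.} Here it is shorter to exhibit a family of curves of positive rank. Suppose $\sqrt{-3}\in K$. With $R=aP$ and $U=bQ$, equation (\ref{PQ}) becomes
\[ (1-ha^3b)P^2+(1-hab^3)Q^2=0. \]
Thus $V_h$ is birational to the double cover of the $(a,b)$-plane on which $-(1-ha^3b)(1-hab^3)$ is a square. Let $s,\xi$ be variables, let $k=s^4/h$, and put
\[ a+b=\frac{3-k+(3k-1)\xi}{2s},\qquad ab=\frac{s^2\xi}{h}. \]
Since $(1-ha^3b)(1-hab^3)=(1+ha^2b^2)^2-hab(a+b)^2$, we find
\[ 4(1-ha^3b)(1-hab^3)=(\xi-1)^2q_1(\xi),\qquad4s^2(a-b)^2=q_2(\xi), \]
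where
\[ q_1=4k^2\xi^2-(k^2-6k+1)\xi+4,\qquad q_2=\bigl(3-k+(3k-1)\xi\bigr)^2-16k\xi. \]
The product $q_1q_2$ has four distinct roots, so
\[ D:\;\eta^2=-q_1(\xi),\qquad\zeta^2=q_2(\xi) \]
is a curve of genus one over $K(s)$. The functions $a+b$ and $ab$ of $(s,\xi)$ are algebraically independent. Hence $D$, regarded as a surface over $K$, dominates $V_h$, and it suffices to show that $D(K(s))$ is infinite.

We have $q_1(1)=3(k+1)^2$ and $q_2(1)=4(k-1)^2$. So $D$ contains the two points
\[ (\xi,\eta,\zeta)=\bigl(1,\ \pm\sqrt{-3}\,(k+1),\ 2(k-1)\bigr). \]
Consider their images on the curve $Y^2=-q_1q_2$, where $Y=\eta\zeta$. At $k=0$ this curve specializes to the nodal cubic $Y^2=(\xi-4)(\xi-3)^2$. In terms of the parameter $\theta=Y/(\xi-3)$, the node is $\theta=\pm i$ and the two points are $\theta=\pm i\sqrt3$. The function $(\theta-i)/(\theta+i)$ identifies the group of smooth points with the multiplicative group. The difference of the two points corresponds to
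\[ \left(\frac{\sqrt3-1}{\sqrt3+1}\right)^{\pm2}=7\mp4\sqrt3, \]
which is not a root of unity. The difference of the two points on $D$ therefore has infinite order, as required.

\medskip
Together, the six cases establish the following result.

\begin{thm}\label{quad}
Let $K$ be a field of characteristic zero in which at least one of $-1$, $-2$, $3$, $-3$, $-5$, $7$ is a square. Then the $K$-rational points are Zariski dense on every diagonal quartic surface over $K$ containing a line defined over $K$. In particular, every element of $K$ has the form $(x^4-y^4)/(z^4-w^4)$ with $x,y,z,w\in K$.
\end{thm}

\section{Final remarks}\label{sec7}

An identity (\ref{ident}) with $c=1$ would prove the density of $V_h(\Q)$ for all $h$ unconditionally. We have not found one, and we do not know whether one exists.

Corollary~\ref{corQ} shows what a counterexample $h\in\Q^{*}$ would entail. Infinitely many of the curves (\ref{Au}) and (\ref{Bu}) with $u=hs^4$ would have root number $-1$ and rank zero. For each of them, every primary part of the Tate--Shafarevich group would be infinite.

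The rational line was used to provide a point on every member of both families. The theorem of \cite{LML} also leaves aside surfaces with no rational line whose known rational points lie on the coordinate planes. There the fibres of the two pencils need not have rational points, and root numbers alone do not settle the question.

\end{document}
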